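# Neutron stars with a generalized Proca hair: a no-go theorem and ghost-free solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static neutron stars whose temporal vector component vanishes at spatial infinity, in generalized Proca theories with arbitrary functions $G_2(X)$ and $G_4(X)$. Keeping metric and fluid perturbations, we obtain in closed form the short-wavelength dispersion relations of all five gravitational and vector modes. For $G_2=0$, no hairy star satisfies the resulting stability conditions, whatever the function $G_4$, the equation of state, and the number of nodes. For the model $G_4=M_{\rm pl}^2/2+\beta X$ of Kase, Minamitsuji and Tsujikawa, hair requires $\beta<0$ and the longitudinal mode is a ghost at every point. Far from the star, its squared radial and angular speeds tend to $1-8\beta$ and $10\beta-1$. We then add $G_2=\mu^2X+\lambda X^2$. For a broad class of equations of state, we prove that the full nonlinear equations admit 0-node stars that are free of ghost and Laplacian instabilities at every radius and in every direction. In this model $\lambda>0$ is necessary.

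## I. Introduction

Gravitational-wave and X-ray observations of neutron stars (NSs) probe gravity in a regime where new fields may appear even if they are hidden in the Solar System. The standard example is spontaneous scalarization [1], in which a tachyonic instability of the General Relativity (GR) solution ends in a stable hairy star. Vector analogues were proposed in Refs. [2,3].

Kase, Minamitsuji and Tsujikawa [4] examined this possibility in generalized Proca (GP) theories [5], using the coupling $G_4=M_{\rm pl}^2/2+\beta X$ with $X=-A_\mu A^\mu/2$. They found numerically 0-node stars for $\beta=-{\cal O}(0.1)$ and 1-node stars for $\beta=-{\cal O}(1)$. They left open whether these stars are stable.

Most later work concerns the hairless branch. There, a negative effective mass squared of the vector field is accompanied by a ghost or a gradient instability [6,7]. Chiang, Garcia-Saenz and Sang [8] proved this for a large class of stationary backgrounds with $A_\mu=0$. The possibility that nonlinear terms quench the instability was raised in Refs. [6,7].

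Less is known about the hairy branch. Demirboğa, Coates and Ramazanoğlu [9] perturbed numerical solutions of a conformally coupled model with the metric held fixed, and found all of them unstable. Özinan and Ramazanoğlu [10] obtained pathology-free vector clouds by parametric resonance, but these clouds decay when the star stops oscillating. Coupled metric and vector perturbations have been studied for black holes, in the odd-parity sector of GP theories [11], for cubic couplings [12], and for purely radial vector fields [13]. We know of no such analysis for the stars of Ref. [4]. Nor do we know of a static star with curvature-induced temporal vector hair that has been shown to be free of ghost and Laplacian instabilities.

In this paper, we derive the stability conditions on hairy backgrounds without freezing the metric (Sec. III). We use them to exclude every hairy star with $G_2=0$, including all solutions of Ref. [4] (Sec. IV). We then prove that hairy stars satisfying all the conditions exist once the vector field has a mass and a quartic self-interaction (Sec. V). All results are analytic.

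We use units with $c=\hbar=M_{\rm pl}=1$.

## II. Generalized Proca theories and relativistic stars

We consider the action

$$
{\cal S}=\int d^4x\sqrt{-g}\Big[G_2+G_4R+G_{4,X}\big\{(\nabla_\mu A^\mu)^2-\nabla_\mu A_\nu\nabla^\nu A^\mu\big\}-\tfrac14F_{\mu\nu}F^{\mu\nu}\Big]+{\cal S}_m . \tag{2.1}
$$

Here $G_2(X)$ and $G_4(X)$ are smooth, with $G_2(0)=0$ and $G_4(0)=1/2$. The matter action ${\cal S}_m$ describes a minimally coupled perfect fluid with density $\rho$ and pressure $P$.

### A. Background equations

As in Ref. [4], we take

$$
ds^2=-f\,dt^2+h^{-1}dr^2+r^2d\Omega^2,\qquad A_\mu=(A_0(r),0,0,0).
$$

We write the Einstein tensor as $G^\mu{}_\nu={\rm diag}(-{\cal E},{\cal P}_r,{\cal P}_\Omega,{\cal P}_\Omega)$ and define

$$
h=1-\frac{2m}{r},\quad \nu=\sqrt{\frac fh},\quad a=\frac{A_0}{\sqrt f},\quad u=G_{4,X},\quad {\cal F}=2G_4,\quad {\cal G}={\cal F}-2ua^2 .
$$

Then $X=a^2/2$. The metric functions obey the identities

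$$
m'=\frac{r^2{\cal E}}{2},\qquad \frac{\nu'}{\nu}=\frac{r({\cal E}+{\cal P}_r)}{2h},\qquad
{\cal P}_\Omega={\cal P}_r+\frac r2\Big[{\cal P}_r'+\frac{f'}{2f}({\cal E}+{\cal P}_r)\Big]. \tag{2.2}
$$

By Eq. (3.1) below, the static Lagrangian is $\nu(2m'{\cal F}+r^2G_2)+r^2A_0'^2/(2\nu)$ plus the fluid term. Varying $A_0$, $\nu$ and $m$ gives

$$
A_0'=-\frac{\nu q}{r^2},\qquad q'=-\frac{r^2{\cal M}a}{\sqrt h},\qquad {\cal M}\equiv G_{2,X}+2u{\cal E}, \tag{2.3}
$$

$$
{\cal G}{\cal E}=\rho+\frac{q^2}{2r^4}+a^2G_{2,X}-G_2, \tag{2.4}
$$

$$
{\cal G}{\cal P}_r=P-\frac{q^2}{2r^4}+G_2+\frac{4ua\,(ma+\sqrt h\,q)}{r^3}. \tag{2.5}
$$

The first of Eqs. (2.3) defines the electric flux $q$. The fluid obeys $P'=-(\rho+P)f'/(2f)$. For $G_2=0$, these equations are equivalent to those of Ref. [4].

### B. Boundary conditions

A *hairy star* is a solution with a regular center, $f,h>0$, $\rho>0$ for $r<r_s$, and vacuum for $r>r_s$. It has $A_0\not\equiv0$, while $f,h\to1$ and $A_0\to0$ as $r\to\infty$.

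Every hairy star has a point at which

$$
a\neq0\quad{\rm and}\quad{\cal M}<0. \tag{2.6}
$$

To see this, note that Eq. (2.3) gives

$$
\Big[\frac{r^2(A_0^2)'}{2\nu}\Big]'=\frac{\nu q^2}{r^2}+r^2\nu{\cal M}a^2 .
$$

If (2.6) held nowhere, $A_0^2$ would be nondecreasing. Since it tends to zero, it would vanish identically.

## III. Perturbations of hairy stars

### A. Second-order action

We use the lapse $N$, the shift $N^i$ and the spatial metric $\gamma_{ij}$, whose covariant derivative and scalar curvature are $D_i$ and ${\cal R}$. Let $n^\mu$ be the unit normal, $K_{ij}$ the extrinsic curvature, and $\Pi_{ij}=K_{ij}-K\gamma_{ij}$. We decompose the vector field as

$$
A_\mu=-a\,n_\mu+V_\mu,\qquad n^\mu V_\mu=0 .
$$

Both $V_i$ and $K_{ij}$ vanish on the background. As shown in the Appendix, up to total derivatives and terms cubic in perturbations, the Lagrangian in Eq. (2.1) is

$$
L=G_2+G_4{\cal R}+\frac{\cal G}{2}K_{ij}\Pi^{ij}+\frac{2u}{N}\Pi^{ij}D_i(NaV_j)-\frac12{\cal N}_{ij}V^iV^j+2V^iF_{ij}D^ju-\frac14F_{\mu\nu}F^{\mu\nu}. \tag{3.1}
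$$

All functions of $X$ are evaluated at $X=a^2/2$, and

$$
{\cal N}_{ij}=G_{2,X}\gamma_{ij}-2uG_{ij}+2(\gamma_{ij}D^2u-D_iD_ju), \tag{3.2}
$$

where $G_{ij}$ is the spatial part of the four-dimensional Einstein tensor.

### B. Short-wavelength limit

We make the longitudinal mode explicit with a Stückelberg field $\pi$:

$$
V_i=b_i+D_i\pi,\qquad \delta a=\chi+\dot\pi/N .
$$

We count $\pi$, $\chi$, $b_i$, the metric perturbations and the fluid displacement as being of the same order. We drop quadratic terms with fewer than two derivatives, and denote equality up to such terms by $\simeq$.

The fluid mixes with the metric only through dropped terms. Sound waves therefore decouple and keep their usual speed. The field $\pi$ cancels from the linearized $F_{\mu\nu}$. The quadratic part of $A_t=Na+N^iV_i$ multiplies the background divergence of the electric field, and also gives only dropped terms.

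Two terms of Eq. (3.1) contain three derivatives. One is $ua\dot\pi\,\delta{\cal R}/N$, which comes from $G_4{\cal R}$. The other is the $\pi$ part of the fourth term. We integrate the first by parts using the linearized identity

$$
\partial_t\delta{\cal R}=2D_iD_j(N\Pi^{ij})-2N{\cal R}^{ij}K_{ij}+N^iD_i{\cal R}.
$$

The third derivatives then cancel, and the two terms sum to

$$
\frac{2}{N}\Pi^{ij}\big[uD_i(NaD_j\pi)-ND_iD_j(ua\pi)\big]\simeq2\Pi^{ij}\sigma_iD_j\pi ,
\qquad \sigma_i=\frac{u}{N}D_i(Na)-2D_i(ua).
$$

The vector $\sigma_i$ is radial, with orthonormal component

$$
\sigma=-\frac{uq}{r^2}-2\sqrt h\,(ua)' . \tag{3.3}
$$

We now freeze the coefficients in an orthonormal frame at a given point and set

$$
\phi=\delta N,\qquad b_0=\chi+a\phi,\qquad \mathbf B=\nabla\times\mathbf b,\qquad \mathbf Z=\nabla\pi\times\mathbf e_r,\qquad w_i=uab_i+\sigma_i\pi .
$$

The quadratic Lagrangian becomes

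$$
\begin{aligned}
L_2={}&\frac{\cal F}{2}\big(\phi\,\delta{\cal R}+[\sqrt\gamma{\cal R}]_2\big)+ua\chi\,\delta{\cal R}+\frac{\cal G}{2}K_{ij}\Pi^{ij}+2\Pi^{ij}\partial_iw_j\\
&+\frac12|\dot{\mathbf b}-\nabla b_0|^2-\frac12|\mathbf B|^2+2\sqrt h\,u'\,\mathbf B\cdot\mathbf Z+\frac12{\cal K}\dot\pi^2-\frac12{\cal N}_{ij}\partial_i\pi\partial_j\pi .
\end{aligned}\tag{3.4}
$$

Here $[\cdots]_2$ denotes the second-order part. Since ${\cal R}=2{\cal E}$ on the background,

$$
{\cal K}=\frac{d^2G_2}{da^2}+2{\cal E}\,\frac{d^2G_4}{da^2}. \tag{3.5}
$$

For ${\cal F}{\cal G}\ne0$, the mixing with the metric is removed by

$$
\tilde\phi=\phi+\frac{2ua}{\cal F}\chi,\qquad \tilde N_i=N_i-\frac{2}{\cal G}w_i .
$$

The map $(\phi,\chi)\to(\tilde\phi,b_0)$ has Jacobian ${\cal G}/{\cal F}$, so it is invertible. Up to a total derivative, $\partial_{(i}w_{j)}\partial_{(i}w_{j)}-(\partial_iw_i)^2=|\nabla\times\mathbf w|^2/2$. The first line of Eq. (3.4) is therefore

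$$
L_T-\frac1{\cal G}|ua\mathbf B+\sigma\mathbf Z|^2,\qquad
L_T=\frac{\cal F}{2}\big(\tilde\phi\,\delta{\cal R}+[\sqrt\gamma{\cal R}]_2\big)+\frac{\cal G}{2}\tilde K_{ij}\tilde\Pi^{ij},
$$

where $\tilde K_{ij}$ is built from $\tilde N_i$. The term $L_T$ is linearized GR with a rescaled time. It describes two gravitons with kinetic coefficient ${\cal G}$ and squared speed $c_T^2={\cal F}/{\cal G}$.

Completing the square in $\mathbf B$, we obtain

$$
L_2=L_T+\frac12|\dot{\mathbf b}-\nabla b_0|^2+\frac12{\cal K}\dot\pi^2-\frac{c_V^2}{2}\Big|\mathbf B-\frac{\kappa}{c_V^2}\mathbf Z\Big|^2-\frac12{\cal N}_r(\partial_{\hat r}\pi)^2-\frac12{\cal N}_\Omega|\nabla_\Omega\pi|^2, \tag{3.6}
$$

with

$$
\begin{aligned}
c_V^2&=1+\frac{2u^2a^2}{\cal G},\qquad \kappa=2\sqrt h\,u'-\frac{2ua\sigma}{\cal G},\\
{\cal N}_r&=G_{2,X}-2u{\cal P}_r+\frac{4hu'}{r},\\
{\cal N}_\Omega&=G_{2,X}-2u{\cal P}_\Omega+2hu''+h'u'+\frac{2hu'}{r}+\frac{2\sigma^2}{\cal G}-\frac{\kappa^2}{c_V^2}.
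\end{aligned}\tag{3.7}
$$

### C. Stability conditions

Consider a wave with $k^2=k_r^2+k_\Omega^2$, in the gauge $\nabla\cdot\mathbf b=0$. The odd-parity vector mode has $\omega^2=c_V^2k^2$. The even-parity vector mode mixes with $\pi$, and the two satisfy

$$
(\omega^2-c_V^2k^2)\big({\cal K}\omega^2-{\cal N}_rk_r^2-{\cal N}_\Omega k_\Omega^2\big)=\frac{\kappa^2}{c_V^2}\,k_\Omega^2\,\omega^2 . \tag{3.8}
$$

The product of the two roots $\omega^2$ is $c_V^2k^2({\cal N}_rk_r^2+{\cal N}_\Omega k_\Omega^2)/{\cal K}$. For ${\cal G}>0$, a negative value of ${\cal N}_r/{\cal K}$ or ${\cal N}_\Omega/{\cal K}$ thus gives a mode that grows at a rate proportional to $k$. This is a Laplacian instability with respect to the static time $t$.

All five modes have positive kinetic terms and positive $\omega^2$ in every direction if and only if

$$
{\cal G}>0,\qquad{\cal F}>0,\qquad{\cal K}>0,\qquad{\cal N}_r>0,\qquad{\cal N}_\Omega>0. \tag{3.9}
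$$

Sufficiency holds because the potential terms in Eq. (3.6) are then positive.

These formulas pass three checks. For $a=0$, the last three conditions reduce to ${\cal M}_1,{\cal M}_2,{\cal N}_m>0$ of Ref. [6]. The speeds $c_T$ and $c_V$ agree with the cosmological ones [14]. For $G_2=0$, ${\cal N}_r$ is proportional to the coefficient of $A_1$ in the linearized radial vector equation of Ref. [4].

The sign of an energy can depend on the frame [15], but a change of frame does not cure ${\cal K}<0$. Radial waves obey ${\cal K}\omega^2={\cal N}_rk_r^2$. If ${\cal N}_r>0$, their equation is elliptic in the $(t,r)$ plane. If ${\cal N}_r<0$, the wave travelling against an observer's radial motion has negative energy for that observer.

## IV. NS solutions in massless theories

For $G_2=0$, the conditions (3.9) are incompatible with the boundary conditions. It is enough to consider ${\cal G}>0$ everywhere, since otherwise they already fail.

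**Theorem 1.** *Let $G_2=0$, and consider any hairy star with ${\cal G}>0$. Put $\beta=G_{4,X}(0)$ and $\beta_2=G_{4,XX}(0)$.*

*(i) ${\cal K}<0$ on an open interval of $r$.*

*(ii) If $\beta\ne0$, the squared speeds of the longitudinal mode at $r\to\infty$ are*

$$
c_r^2=1-8\beta-\frac{4\beta_2}{\beta},\qquad c_\Omega^2=10\beta-1+\frac{4\beta_2}{\beta}. \tag{4.1}
$$

*Their sum is $2\beta$, so for $\beta<0$ there is a Laplacian instability at all large $r$.*

*(iii) If $G_4=1/2+\beta X$, then $\beta<0$ and ${\cal K}<0$ at every point.*

*Proof.* Outside the star, Eqs. (2.3) and (2.4) give

$$
q'=-\frac{ua\,q^2}{r^2{\cal G}\sqrt h}. \tag{4.2}
$$

If $q$ vanished at one exterior point, it would vanish throughout the exterior. Then $A_0=0$ there, and the linear system (2.3) would force $A_0\equiv0$. Hence $q\neq0$ outside the star. Since $\rho>0$ inside, Eq. (2.4) gives ${\cal E}>0$ everywhere.

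By (2.6), there is a point with $a=a_1\ne0$ and $u<0$. The function $dG_4/da=ua$ vanishes at $a=0$, and at $a_1$ its sign is opposite to that of $a_1$. So $d^2G_4/da^2<0$ at some value between $0$ and $a_1$. The field $a(r)$ takes this value, because it is continuous and tends to zero. Equation (3.5) now proves (i).

For linear $G_4$, the same point gives $\beta<0$. Then ${\cal K}=2\beta{\cal E}<0$ everywhere, which is (iii).

For (ii), Eq. (4.2) shows that $1/q$ converges, with a remainder ${\cal O}(1/r)$. If its limit were zero, $|A_0'|$ would be bounded below by a positive multiple of $1/r$, with a fixed sign. This contradicts $A_0\to0$. Thus $q\to Q$, with $Q$ finite and nonzero.

Equations (2.2)–(2.5) then give $m'={\cal O}(r^{-2})$ and $\nu',q'={\cal O}(r^{-3})$. They also justify differentiating the leading terms below. Up to relative corrections ${\cal O}(1/r)$, and omitting terms whose leading coefficient vanishes,

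$$
a=\frac Qr,\quad u-\beta=\frac{\beta_2Q^2}{2r^2},\quad {\cal E}=\frac{Q^2}{2r^4},\quad {\cal P}_r=-{\cal P}_\Omega=\Big(4\beta-\frac12\Big)\frac{Q^2}{r^4},\quad \sigma=\frac{\beta Q}{r^2},
$$

while $\kappa={\cal O}(r^{-3})$. Substitution into Eqs. (3.5) and (3.7) yields

$$
\frac{r^4}{Q^2}\big({\cal K},\,{\cal N}_r,\,{\cal N}_\Omega\big)\to\big(\beta,\ \ \beta-8\beta^2-4\beta_2,\ \ 10\beta^2-\beta+4\beta_2\big).
$$

Since $\kappa^2/{\cal K}\to0$, Eq. (3.8) factorizes in this limit. The speeds are the limits of ${\cal N}_r/{\cal K}$ and ${\cal N}_\Omega/{\cal K}$. ∎

For the model of Ref. [4] with $\beta<0$, ${\cal G}=1-\beta a^2$ is automatically positive. The theorem therefore covers both its 0-node and its 1-node stars. The couplings $\beta=-0.2$ and $\beta=-5$ used there give $c_\Omega^2=-3$ and $-51$. None of these stars can be a stable endpoint of vectorization.

Metric perturbations matter even where the field is weak. Freezing the metric omits the term $2\sigma^2/{\cal G}$ and gives $8\beta-1$ in place of $10\beta-1$.

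## V. Ghost-free 0-node NS solutions

We now consider

$$
G_2=\mu^2X+\lambda X^2,\qquad G_4=\tfrac12+\beta X . \tag{5.1}
$$

The coefficients of Sec. III reduce to

$$
\begin{aligned}
{\cal M}&=\mu^2+\lambda a^2+2\beta{\cal E}, & {\cal K}&={\cal M}+2\lambda a^2,\\
{\cal N}_r&=\mu^2+\lambda a^2-2\beta{\cal P}_r, & {\cal N}_\Omega&=\mu^2+\lambda a^2-2\beta{\cal P}_\Omega+\frac{2\sigma^2}{{\cal G}c_V^2}.
\end{aligned}\tag{5.2}
$$

If $\lambda\le0$, then (2.6) implies ${\cal K}<0$ somewhere in every hairy star. A mass term alone is therefore not enough. For $\lambda>0$, ${\cal K}$ can be positive where ${\cal M}$ is negative, and the question is whether this can hold throughout a solution.

We describe the equation of state (EOS) by the enthalpy $H=\int_0^PdP/(\rho+P)$. We assume that $\rho(H)$ is $C^2$ with $d\rho/dH>0$ for $H>0$, and that its extension by zero to $H\le0$ is locally Lipschitz. This includes any smooth EOS with $0<dP/d\rho<\infty$ that ends, at low density, in a polytrope with $1<\Gamma\le2$.

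**Theorem 2.** *Take such an EOS, a central density $\rho_c$ whose GR star has finite radius, and any $\rho_*\in(0,\rho_c)$. There is $\beta_0>0$ with the following property. For each $\beta<-\beta_0$, with $\mu^2=2|\beta|\rho_*$, there is $\lambda_0$ such that for all $\lambda>\lambda_0$ the model (5.1) has a hairy star with central density $\rho_c$. This star has finite mass, has $A_0>0$ everywhere, and satisfies all of the conditions (3.9) at every $r\geq0$.*

The proof occupies Secs. V A–V D. We set

$$
\lambda=\epsilon^{-2},\qquad A_0=\epsilon\psi,\qquad q=\epsilon\hat q,
$$

and normalize $f(0)=1$ until the end. All vector-field terms in ${\cal G}$ and in Eqs. (2.4) and (2.5) then carry a factor $\epsilon^2$.

### A. Vector-field solution on the GR background

At $\epsilon=0$, the metric and the fluid are those of the GR star. Equation (2.3) becomes

$$
{\cal D}\psi\equiv h\Big[\psi''+\Big(\frac2r-\frac{\nu'}{\nu}\Big)\psi'\Big]=U\psi+\frac{\psi^3}{f},\qquad U=2|\beta|(\rho_*-\rho). \tag{5.3}
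$$

The density decreases strictly inside the GR star. Hence $U$ has a single simple zero $r_*$, with $U<0$ for $r<r_*$.

Equation (5.3) is the Euler–Lagrange equation of

$$
I[\psi]=\int_0^\infty\frac{r^2dr}{\sqrt{fh}}\Big(\frac h2\psi'^2+\frac U2\psi^2+\frac{\psi^4}{4f}\Big).
$$

Outside the star $U=\mu^2$, and inside it the quartic term controls the negative part of $U$. So $I$ is coercive on radial functions in $H^1(\mathbb R^3)$. It is weakly lower semicontinuous, since the negative part of $U$ has compact support.

For large $|\beta|$, $I$ is negative on small multiples of a fixed function supported in $r<r_*$. There is therefore a nonzero minimizer $\psi_0$, which we may take nonnegative. It is a regular solution of Eq. (5.3) that tends to zero at infinity. It is strictly positive, because a double zero would force $\psi_0\equiv0$.

Outside the star, $\hat q_0=-r^2\psi_0'/\nu$ decreases strictly. It must stay positive, since otherwise $\psi_0$ would not decay.

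### B. Positivity of the kinetic coefficient

The central step is to show that, for all sufficiently large $|\beta|$,

$$
{\cal K}_0\equiv U+\frac{3\psi_0^2}{f}>0\qquad\text{for all } r . \tag{5.4}
$$

The delicate region is a thin layer around $r_*$, where Eq. (5.3) approaches the second Painlevé equation. The analogous inequality for its Hastings–McLeod solution is known from the Thomas–Fermi limit of Bose–Einstein condensates [16]. We give a direct proof for the present problem.

The inequality is immediate for $r\ge r_*$. Suppose that it fails in $[0,r_*)$ along a sequence with $|\beta|\to\infty$. Define $z=\sqrt{f(\rho-\rho_*)}$, which does not depend on $\beta$.

The ratio $\psi_0/z$ diverges at $r_*$, so it attains its minimum at some $r_m\in[0,r_*)$. At this point,

$$
\frac{\psi_0^2}{f}\le\frac{|U|}{3},\qquad \frac{\psi_0'}{\psi_0}=\frac{z'}{z},\qquad \frac{{\cal D}\psi_0}{\psi_0}\ge\frac{{\cal D}z}{z}.
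$$

These relations also hold if $r_m=0$, which is an interior point of the three-dimensional ball. With Eq. (5.3), they give

$$
\frac23|U(r_m)|\le-\frac{{\cal D}z}{z}\Big|_{r_m}. \tag{5.5}
$$

The right-hand side is bounded on compact subsets of $[0,r_*)$, whereas $U\propto|\beta|$. Therefore $d=r_*-r_m\to0$. Since $z^2$ has a simple zero at $r_*$, we have at $r_m$

$$
\frac{z'}{z}=-\frac{1+{\cal O}(d)}{2d},\qquad -\frac{{\cal D}z}{z}=\frac{h(r_*)\,[1+{\cal O}(d)]}{4d^2}.
$$

We introduce the layer variables

$$
\ell^3=\frac{h(r_*)}{2|\beta\rho'(r_*)|},\qquad x=\frac{r-r_*}{\ell},\qquad \delta=\frac d\ell,\qquad Y=-\frac{\ell\psi_0'}{\psi_0}.
$$

Then $\ell\to0$, and $\ell^2U/h=x\,[1+{\cal O}(|r-r_*|)]$. Inequality (5.5) becomes $\delta^3\le3/8+o(1)$, so eventually $\delta<0.73$. Since $\delta(2-\delta)<0.93$, we obtain

$$
Y(-\delta)=\frac{1+o(1)}{2\delta}>1-\frac\delta2 .
$$

Now follow $Y$ on $-\delta\le x\le5$, for as long as $Y\ge1+x/2$. On this interval $Y>0.6$, so $\psi_0$ decreases and $\ell^2\psi_0^2/(fh)\le\delta/3+o(1)$. Using $0.73/3<1/4$, Eq. (5.3) gives, for large $|\beta|$,

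$$
\frac{dY}{dx}=Y^2-\ell\Big(\frac2r-\frac{\nu'}{\nu}\Big)Y-\frac{\ell^2}{h}\Big(U+\frac{\psi_0^2}{f}\Big)\ \ge\ \frac9{10}Y^2-x-\frac14\ \ge\ \frac9{10}Y^2-2Y+\frac74 .
$$

The last expression is at least $23/36>1/2$, so the condition $Y\ge1+x/2$ persists. The integral of its reciprocal over all real $Y$ is less than $4.2$. Hence $Y$ diverges before $x=5$. This is impossible, since $\psi_0$ is positive and $C^1$, and (5.4) follows.

### C. Full solutions

We fix $\beta$ as in Sec. V B and restore the backreaction by shooting on $\psi_c=\psi(0)$ at fixed $\rho_c$. The usual contraction argument at a regular center shows that $\psi$, $\nu$, $m/r^3$ and $\hat q/r^3$ depend continuously on $(\psi_c,\epsilon)$, uniformly on bounded intervals.

Choose a radius $r_1$ outside the GR star. The surface of that star is a simple zero of $H$. By (5.4) and continuity, there is $\eta>0$ such that, for $|\psi_c-\psi_0(0)|\le\eta$ and small $\epsilon$,

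$$
r_s<r_1,\qquad \hat q(r_1)>0,\qquad \psi>0\ \text{ and }\ {\cal K}>0\ \text{ on }[0,r_1].
$$

Decreasing $\eta$ if necessary, we also arrange that at $\epsilon=0$

$$
U+(\psi^2+\psi\psi_0+\psi_0^2)/f>0 \tag{5.6}
$$

on $[0,r_1]$. For $r>r_1$, this inequality is automatic because $U=\mu^2$.

*Exterior bounds.* Follow a solution beyond $r_1$ while $\psi>0$ and $\hat q>0$. Assume provisionally that

$$
h>h(r_1)/2,\qquad 1/2<\nu/\nu(r_1)<2,\qquad {\cal M}>\mu^2/2 . \tag{5.7}
$$

Then $\psi$ and $\hat q$ decrease. Also ${\cal G}\geq1$ and ${\cal E}\ge0$, so $h\le1$. Integrating the equation for $\hat q$ gives

$$
\int_{r_1}^r s^2\psi(s)\,ds\le C, \tag{5.8}
$$

where $C$ denotes constants independent of $r$, $\psi_c$ and $\epsilon$. Equations (2.4) and (2.5) give

$$
|{\cal E}|+|{\cal P}_r|\le C\epsilon^2(\psi+r^{-4}).
$$

By Eqs. (2.2) and (5.8), the total variations of $m$ and $\ln\nu$ beyond $r_1$ are ${\cal O}(\epsilon^2)$. Moreover, ${\cal M}\ge\mu^2-C\epsilon^2$. For small $\epsilon$, no inequality in (5.7) can therefore be saturated. All these bounds hold for as long as $\psi$ and $\hat q$ are positive.

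*Shooting.* By uniqueness, $\psi$ and $\hat q$ cannot vanish together. There are thus three possibilities:

- Type $(-)$: $\psi$ reaches zero first.
- Type $(+)$: $\hat q$ reaches zero first.
- Type $(0)$: both remain positive for all $r>r_1$.

In the first two cases the crossing is transversal, by Eqs. (2.3) and (5.7). Each of these types is therefore an open condition on $(\psi_c,\epsilon)$. In the third case, (5.8) and monotonicity give $\psi\le C/r^3$.

Take $\epsilon=0$ and $\psi_c=\psi_0(0)\pm\eta$. The difference $\Delta=\psi-\psi_0$ obeys

$$
{\cal D}\Delta=\big[U+(\psi^2+\psi\psi_0+\psi_0^2)/f\big]\Delta .
$$

By (5.6), $\pm\Delta$ is positive and increasing, which excludes type $(0)$. For the upper sign, $\psi>\psi_0>0$, so the solution is of type $(+)$. For the lower sign, $\hat q\ge\hat q_0>0$, so it is of type $(-)$.

These two endpoint types persist for small $\epsilon>0$. An interval is not the union of two disjoint nonempty open sets, so some intermediate $\psi_c$ is of type $(0)$. For this solution $A_0$ is positive and tends to zero, while $m$ and $\nu$ converge. Rescaling $t$ gives $f\to1$. We have obtained a hairy star of finite mass.

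### D. Stability conditions

On this solution, ${\cal F}$ and ${\cal G}$ equal $1+{\cal O}(\epsilon^2)$. The coefficient ${\cal K}$ is positive on $[0,r_1]$, and beyond $r_1$ we have ${\cal K}\ge{\cal M}>\mu^2/2$.

By Eqs. (2.4) and (2.5), ${\cal E}=\rho+{\cal O}(\epsilon^2)$ and ${\cal P}_r=P+\epsilon^2W$. Here $W$ is a smooth function of

$$
P,\quad f,\quad h,\quad \psi,\quad m/r^3,\quad \hat q/r^3,\quad \hat q^2/r^4 .
$$

These quantities are bounded uniformly in $r$ and $\epsilon$. So are their derivatives $r\,\partial_r$, by Eqs. (2.2) and (2.3), the fluid equation, and $\psi\le C/r^3$. The last identity in Eq. (2.2), combined with the fluid equation, then gives ${\cal P}_\Omega=P+{\cal O}(\epsilon^2)$ uniformly.

Since $\beta<0$ and $P\ge0$, Eq. (5.2) yields

$$
{\cal N}_r,\ {\cal N}_\Omega\ \ge\ \mu^2-C\epsilon^2>0 .
$$

This completes the proof of Theorem 2. ∎

The GR star with the same central density has ${\cal K}=2|\beta|(\rho_*-\rho)<0$ throughout its core. The hair therefore removes a pathology that the hairless solution has.

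In the limit $\epsilon\to0$ we can also control long wavelengths. The vector perturbations then decouple from the metric and the fluid. Their conserved energy is

$$
\int d^3x\,N\sqrt\gamma\Big[\frac12\delta E_i\delta E^i+\frac14F_{ij}F^{ij}+\frac12{\cal K}_0\,\delta a^2+\frac12\Big(\mu^2+\frac{\psi_0^2}{f}+2|\beta|P\Big)V_iV^i\Big],
$$

where $\delta E_i$ is the perturbed electric field. By (5.4), this energy is positive definite. In this limit there is no exponentially growing vector mode of finite energy, at any wavelength or multipole.

## VI. Conclusions

We derived the conditions (3.9) for static stars with temporal vector hair in the GP theories (2.1), including the mixing with gravity.

For $G_2=0$, every hairy star violates these conditions, whatever $G_4(X)$ and the EOS. This settles the stability question left open in Ref. [4]. Unlike the no-go results of Refs. [6–8], the statement concerns the hairy solutions themselves, including branches disconnected from GR.

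In the model (5.1), the obstruction remains for $\lambda\le0$. For sufficiently large $-\beta$ and $\lambda$, with $0<\mu^2<2|\beta|\rho_c$ fixed as in Theorem 2, we proved the existence of 0-node stars that satisfy all the conditions. These stars are static and need no stellar oscillation to sustain their hair.

The result has several limits. We have not estimated $\beta_0$ and $\lambda_0$, and in the regime covered by the proof the hair changes the geometry only at order $1/\lambda$. At finite $\lambda$, we have excluded ghost and Laplacian instabilities but have not proved stability of the coupled long-wavelength modes. The conditions (3.9) also allow superluminal propagation.

Finally, we have not shown how such stars form. The hairless star is pathological, in agreement with Refs. [6–8], and self-interacting vector fields can lose hyperbolicity away from a regular background [17]. Whether a collapse can reach these solutions while keeping ${\cal K}>0$ remains open.

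## Appendix: Derivation of the second-order action

Let $\alpha_i=D_i\ln N$. For $V_i=0$, with arbitrary $a$ and metric,

$$
(\nabla_\mu A^\mu)^2-\nabla_\mu A_\nu\nabla^\nu A^\mu=2(Kn^\mu-\alpha^\mu)\nabla_\mu X-2XK_{ij}\Pi^{ij},
$$

$$
R={\cal R}+K_{ij}\Pi^{ij}+2\nabla_\mu(Kn^\mu-\alpha^\mu).
$$

After integrating $G_4R$ by parts, the terms containing $\nabla_\mu X$ cancel. This gives the first three terms of Eq. (3.1).

Varying the $G_2$ and $G_4$ terms with respect to the vector field at fixed metric gives the current

$$
J_\eta=-G_{2,X}A_\eta+2uG_{\eta\mu}A^\mu-u_{,X}\,\delta^{\tau\mu\nu}_{\eta\rho\sigma}A_\tau\nabla_\mu A^\rho\nabla_\nu A^\sigma ,
$$

where the generalized Kronecker symbol is the determinant of ordinary ones.

In a frame with $e_{\hat0}=n$, a configuration with $V_i=0$ has

$$
A_{\hat0}=a,\qquad \nabla_jA^{\hat0}=-D_ja,\qquad \nabla_jA^k=-aK_j{}^k,\qquad \nabla_{\hat0}A^k=-a\alpha^k .
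$$

Using the Codazzi relation $G_{\hat0i}=D^j\Pi_{ij}$ and $u_{,X}\,aD_ia=D_iu$, we find

$$
J_i=-2aD^j(u\Pi_{ij}).
$$

On the static background, turning on $V_i$ leaves $X$ unchanged at first order and adds $D_jV^k$ to $\nabla_jA^k$. Hence

$$
\delta J_i=(2uG_{ij}-G_{2,X}\gamma_{ij})V^j+2\delta^{jk}_{il}\,(V_j\alpha^l+D_jV^l)\,D_ku .
$$

To second order in perturbations, the action changes by $\int d^4x\,N\sqrt\gamma\,(V^iJ_i+V^i\delta J_i/2)$. Integration by parts turns $V^iJ_i$ into the fourth term of Eq. (3.1). The part of $V^i\delta J_i/2$ containing $D_ku$ is

$$
V^2\alpha^kD_ku-(V^i\alpha_i)(V^kD_ku)+V^iD_iV^kD_ku-(V^kD_ku)D_iV^i .
$$

We integrate the last term by parts, use $2V^iD_iV_k=2V^iF_{ik}+D_kV^2$, and integrate the term containing $D_kV^2$ by parts. All terms with $\alpha_i$ cancel, leaving

$$
2V^iF_{ik}D^ku+V^iV^kD_iD_ku-V^2D^2u .
$$

Adding the remaining part of $V^i\delta J_i/2$ and the Maxwell term gives Eqs. (3.1) and (3.2).

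## References

[1] T. Damour and G. Esposito-Farèse, Phys. Rev. Lett. **70**, 2220 (1993).

[2] F. M. Ramazanoğlu, Phys. Rev. D **96**, 064009 (2017), arXiv:1706.01056.

[3] L. Annulli, V. Cardoso and L. Gualtieri, Phys. Rev. D **99**, 044038 (2019), arXiv:1901.02461.

[4] R. Kase, M. Minamitsuji and S. Tsujikawa, Phys. Rev. D **102**, 024067 (2020), arXiv:2001.10701.

[5] L. Heisenberg, JCAP **05** (2014) 015, arXiv:1402.7026; G. Tasinato, JHEP **04** (2014) 067, arXiv:1402.6450.

[6] S. Garcia-Saenz, A. Held and J. Zhang, Phys. Rev. Lett. **127**, 131104 (2021), arXiv:2104.08049.

[7] H. O. Silva, A. Coates, F. M. Ramazanoğlu and T. P. Sotiriou, Phys. Rev. D **105**, 024046 (2022), arXiv:2110.04594.

[8] H.-W. Chiang, S. Garcia-Saenz and A. Sang, "No-go theorem for spontaneous vectorization," arXiv:2605.13920.

[9] E. S. Demirboğa, A. Coates and F. M. Ramazanoğlu, Phys. Rev. D **105**, 024057 (2022), arXiv:2112.04269.

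[10] M. Özinan and F. M. Ramazanoğlu, "Vectorization without Pathologies," arXiv:2612.04485.

[11] R. Kase, M. Minamitsuji, S. Tsujikawa and Y. Zhang, JCAP **02** (2018) 048, arXiv:1801.01787.

[12] A. De Felice, R. Kase and S. Tsujikawa, "Scrutinizing black hole stability in cubic vector Galileon theories," arXiv:2409.15606.

[13] Z.-X. Yu *et al.*, "Odd- and even-parity stability of black holes with purely radial vector fields," arXiv:2612.30198.

[14] A. De Felice, L. Heisenberg, R. Kase, S. Mukohyama, S. Tsujikawa and Y. Zhang, JCAP **06** (2016) 048, arXiv:1603.05806.

[15] E. Babichev, C. Charmousis, G. Esposito-Farèse and A. Lehébel, "Hamiltonian vs stability and application to Horndeski theory," arXiv:1803.11444.

[16] C. Gallo and D. Pelinovsky, "On the Thomas–Fermi ground state in a harmonic potential," arXiv:0911.3913.

[17] A. Coates and F. M. Ramazanoğlu, Phys. Rev. Lett. **129**, 151103 (2022), arXiv:2205.07784.
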